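# Complete and non-complete analytic classes of plane branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analytic class of a plane branch is *complete* if any two of its members are conjugate by the time-one map of a holomorphic vector field. Fortuny Ayuso and Ribón showed that the smooth class is complete and found one class that is not. We prove that every quasi-homogeneous branch has a complete class, and that no branch whose automorphisms act trivially on its tangent line does. We then determine all topological types in which every class is complete. In every other topological type, the generic class is not complete.

## 1. Introduction

Call a branch $\Gamma\subset(\mathbb C^2,0)$ *complete* if every branch analytically equivalent to it has the form $\exp(X)(\Gamma)$, with $X$ a holomorphic vector field vanishing at $0$. This is a property of the analytic class. It was introduced by Fortuny Ayuso and Ribón [FR], who proved the following.

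* If two branches are conjugate by the exponential of a formal vector field, they are conjugate by the exponential of a holomorphic one.
* Any two equivalent branches are conjugate by a composition of two exponentials.
* Smooth branches are complete.
* The branch $(t^6,t^7+t^{10}+t^{11})$ is not complete.

To my knowledge these are the best previous results. The proof of the last one uses that all automorphisms of that branch have trivial 2-jet. By Saito's criterion, this never happens in multiplicity at most 5.

Let $\rho(\Gamma)\subset\mathbb C^*$ be the group of scalars by which the formal diffeomorphisms preserving $\Gamma$ act on its tangent line. A branch is *quasi-homogeneous* if it is equivalent to some $y^n=x^m$.

**Theorem A.**

1. *Every quasi-homogeneous branch is complete.*
2. *If $\rho(\Gamma)=\{1\}$, then $\Gamma$ is not complete.*

The topological type of a branch is encoded by its semigroup of values. Within a type, *generic* means outside the zero set of a nonzero polynomial in the free Puiseux coefficients.

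**Theorem B.** *All branches of a topological type are complete if and only if its semigroup is one of*
$$\mathbb N,\quad \langle 2,2k+1\rangle\ (k\ge1),\quad \langle3,4\rangle,\quad\langle3,5\rangle,\quad\langle3,8\rangle,\quad\langle4,6,2k+1\rangle\ (k\ge7).$$
*In every other topological type, including $\langle3,7\rangle$ and $\langle4,6,13\rangle$, the generic branch is not complete.*

**Corollary C.** *The least multiplicity of a non-complete branch is $3$. The least Milnor number is $12$, attained exactly by the classes of $(t^3,t^7+t^8)$ and $(t^4,t^5+t^7)$. Infinitely many complete classes are not quasi-homogeneous.*

We do not classify all the special branches with $\rho$ finite and nontrivial. For these, $\rho$ alone does not decide the question: $(t^3,t^8+t^{10})$ is complete and $(t^3,t^{11}+t^{13})$ is not, although both have $\rho=\{\pm1\}$.

We use the first result of [FR] above, the Poincaré–Dulac theorem [IY], and the following two facts.

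* **Saito's criterion** [S]. The module of vector fields tangent to a reduced plane curve is free of rank two. Two tangent fields form a basis if and only if their determinant is a reduced equation of the curve.
* **Low multiplicity** [Za, HH]. Branches of multiplicity at most 2, or with semigroup $\langle3,4\rangle$ or $\langle3,5\rangle$, are quasi-homogeneous. Each of $\langle3,7\rangle$, $\langle3,8\rangle$, $\langle4,5\rangle$ has exactly one class that is not quasi-homogeneous, namely $(t^3,t^7+t^8)$, $(t^3,t^8+t^{10})$, $(t^4,t^5+t^7)$ respectively. Each type $\langle4,6,2k+1\rangle$, $k\ge 6$, is a single analytic class.

The distinction between strong and weak resonances comes from [Zh, R]. The use of flows to modify Puiseux coefficients follows [FR].

## 2. Normal forms in a coset

Let $\mathcal O=\mathbb C[[x,y]]$, with maximal ideal $\mathfrak m$. Let $G=\operatorname{Aut}\mathcal O$, and let $\mathfrak g$ be the Lie algebra of formal vector fields vanishing at $0$. The group $G$ acts on formal branches through their ideals. Write $H$ for the stabiliser of $\Gamma$, and $\mathfrak h\subset\mathfrak g$ for the $\mathcal O$-module of fields tangent to $\Gamma$.

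Call $(\varphi,\Gamma)$ *good* if $\varphi H$ contains an exponential $e^X$ with $X\in\mathfrak g$. By [FR], $\Gamma$ is complete if and only if $(\varphi,\Gamma)$ is good for every convergent $\varphi$. Goodness is unchanged by the *moves*
$$(\varphi,\Gamma)\mapsto(\varphi\psi,\Gamma)\quad(\psi\in H),\qquad(\varphi,\Gamma)\mapsto(g\varphi g^{-1},g\Gamma)\quad(g\in G).$$
The symbols $H$ and $\mathfrak h$ always refer to the current branch.

**Weights.** A field $x^iy^j(\alpha x\partial_x+\beta y\partial_y)$ has *type* $(i,j)$. Here $i,j\ge-1$, with $\beta=0$ if $i=-1$ and $\alpha=0$ if $j=-1$. Types add under brackets.

Given positive integer weights $(w_x,w_y)$, this field has *weight* $iw_x+jw_y$. Let $\mathfrak g_k$ be the space of fields of weight $k$. The *order* of a field is the least weight occurring in it, and $O(k)$ denotes a field of order at least $k$. Put $G_k=\exp\mathfrak g_{\ge k}$ for $k\ge1$. The logarithmic series shows that $H\cap G_k=\exp(\mathfrak h\cap\mathfrak g_{\ge k})$.

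Let $\mathfrak h_k\subset\mathfrak g_k$ be the space of weight-$k$ components of elements of $\mathfrak h\cap\mathfrak g_{\ge k}$. It does not change when $\Gamma$ is moved by $G_1$. An infinite sequence of moves by elements of $G_k$, with $k\to\infty$, converges and preserves goodness, because $H$ is closed in the $\mathfrak m$-adic topology.

**Resonances.** Let $\sigma=\sigma_{a,b}$ be the automorphism $x\mapsto ax$, $y\mapsto by$. It acts on type $(i,j)$ by the scalar $a^ib^j$. Choose a logarithm $S=(\log a)x\partial_x+(\log b)y\partial_y$. A type is *resonant* if $a^ib^j=1$. A resonant type is *strong* if $i\log a+j\log b=0$, and *weak* otherwise. We apply the same words to sums of fields of such types. Let $\pi$ and $\pi'$ be the projections onto the resonant and the weak fields.

If $W$ is strong, then $\sigma e^W=e^{S+W}$. By Bézout's identity, **any one resonant type with $\gcd(i,j)=1$ can be made strong** by the choice of $S$.

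**Proof of Theorem A(1).** Here $H$ contains $\sigma_{s^n,s^m}$ for all $s\neq0$. For small $s$, the eigenvalues of $\varphi\sigma_{s^n,s^m}$ satisfy $|b|\le|a|<1$. There is then at most one nonlinear resonance, of type $(i,-1)$. By Poincaré–Dulac, this map is conjugate to a linear map or to $\sigma_{a,b}e^{cx^i\partial_y}$. Both are exponentials. ∎

**Lemma 1.** *Let $W\in\mathfrak g_{\ge1}$ be resonant and let $X\in\mathfrak g_{\ge k}$, $k\ge1$. Then $\sigma e^We^X$ is $G_k$-conjugate to $\sigma e^We^{\pi X}e^R$, with $R$ resonant of order at least $2k$. If the weight-$k$ component $Y$ of $X$ lies in an eigenspace of $\sigma$, we can take $R$ of order greater than $2k$.*

*Proof.* Let $V=\mathfrak g_{\ge k}/\mathfrak g_{\ge2k}$ for the first assertion, and $V=(\mathbb CY+\mathfrak g_{>k})/\mathfrak g_{>2k}$ for the second. This is an abelian Lie algebra on which $\psi=\sigma e^W$ acts. Conjugating $\psi e^X$ by $e^Z$ replaces $X$ by $X+(\operatorname{Ad}\psi^{-1}-1)Z$ in $V$. This operator is invertible on the nonresonant part of $V$, so we can replace $X$ by $\pi X$ in $V$. Now repeat the argument with the remainder. ∎

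**Lemma 2.** *Let $A=e^S$ with $S\in\mathfrak g_0$, not necessarily diagonal, and let $\mathfrak z_k=\{Z\in\mathfrak g_k:[S,Z]=0\}$. Suppose that $\varphi\in AG_{k_0}$ and*
$$\mathfrak g_k=\mathfrak h_k+(\operatorname{Ad}A-1)\mathfrak g_k+\mathfrak z_k\qquad\text{for all }k\ge k_0.\tag{1}$$
*Then $(\varphi,\Gamma)$ is good.*

*Proof.* Suppose $\varphi\equiv Ae^Ze^R$ modulo $G_{k+1}$, where $Z\in\mathfrak g_{\ge1}$ commutes with $S$ and $R\in\mathfrak g_k$. Moves by $G_k$ change $R$ by arbitrary elements of the first two summands. The part in $\mathfrak z_k$ is absorbed into $Z$. In the limit we obtain $Ae^Z=e^{S+Z}$. ∎

The right side of (1) contains every $\operatorname{Ad}A^j(\mathfrak h_k)$. For diagonal $A$, it therefore contains all eigencomponents of elements of $\mathfrak h_k$. It also contains all types that are not weak.

**Lemma 3.** *Let $\varphi=\sigma e^W$, with $W\in\mathfrak g_{\ge1}$ resonant and $\pi'W=O(w)$. Suppose that some $X\in\mathfrak h$ of order $k>w/2$ satisfies $\pi'(W+X)=O(w+1)$. Then moves by $G_k$ lead to $\sigma e^{W'}$, with $W'$ resonant and $\pi'W'=O(w+1)$.*

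*Proof.* Apply Lemma 1 to $\varphi e^X$ and expand $\log(e^We^{\pi X})$. Brackets of strong fields are strong. Brackets involving $\pi'W$ or $\pi'X$ have order greater than $w$. ∎

## 3. Symmetries of generic branches

In suitable coordinates, a singular branch is
$$x=t^n,\qquad y=t^mc(t),\qquad c=1+\sum_{j\ge1}c_jt^j,\qquad 1<n<m,\quad n\nmid m.$$
In Sections 3 and 4 we use the weights $(n,m)$. Put $e=\gcd(n,m)$, $(n_1,m_1)=(n/e,m/e)$, and $E=n_1x\partial_x+m_1y\partial_y$.

The group $G_1$ acts on the series $c$: apply the diffeomorphism, then restore $x=t^n$ by a reparametrisation tangent to the identity. The infinitesimal action of a field $X$ is $\dot c=t^{-m}\big(X(y)-X(x)\,dy/dx\big)$. For the field $x^iy^j(\alpha x\partial_x+\beta y\partial_y)$ of weight $k$, this gives
$$\dot c=t^k\Big(\big(\beta-\tfrac mn\alpha\big)c^{j+1}-\tfrac\alpha n\,c^j\,tc'\Big).\tag{2}$$
A field is tangent to $\Gamma$ exactly when $\dot c=0$.

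An element $\psi\in H$ induces a map $t\mapsto\zeta t+\cdots$ on the normalisation. Comparing orders in $t$ gives $\psi\in\sigma_{\zeta^n,\zeta^m}G_1$. Thus $\rho(\Gamma)$ consists of the numbers $\zeta^n$, and $c(\zeta t)$ lies in the $G_1$-orbit of $c(t)$.

Give $c_j$ degree $j$. It follows that **if a $G_1$-invariant polynomial, homogeneous of degree $j$, is nonzero at $c$, then $\zeta^j=1$.**

**Proposition 4.** *In a topological type not listed in Theorem B, the generic branch satisfies one of the following:*

(a) $\rho(\Gamma)=\{1\}$;

(b) $n=3$, $m\ge11$, $\rho(\Gamma)\subset\{\pm1\}$, *and* $\mathfrak h_3=0$.

*Proof.* The only monomial fields that can have weight strictly between $0$ and $n$ are $x^{\lceil m/n\rceil}\partial_y$ and $y\partial_x$. They have weight $e$ when $n_1\mid m_1+1$ and when $m_1=n_1+1$, respectively. Hence $\dim\mathfrak g_e\le1$ unless $m/n=3/2$.

*One characteristic exponent.* Here $e=1$ and $n\ge3$. If $\mathfrak g_1=0$, then $c_1$ is invariant, so generically $\zeta=1$.

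Otherwise $\mathfrak g_1$ is a line, and its flow translates $c_1$. Suppose $\mathfrak g_2=\dots=\mathfrak g_j=0$. Modulo $t^{j+1}$, each orbit then has a unique point with $c_1=0$. The value of $c_j$ at that point is a nonzero invariant polynomial $I_j$, homogeneous of degree $j$. Since $m=n+1$ or $n\mid m+1$, the only possible positive weights below $n$ are $1$ and $n-1$.

* If $n\ge5$, then $I_2$ and $I_3$ exist, and generically $\zeta=1$.
* If $n=4$, then $I_2$ exists. Generically $\zeta^2=1$, so $\zeta^n=1$.
* If $n=3$, the remaining types have $m\equiv2\pmod 3$ and $m\ge11$. Then $\mathfrak g_2=\mathfrak g_5=0$, and $\mathfrak g_4$ is spanned by a field $x^i\partial_y$. If $I_2\neq0$, then $\zeta=\pm1$, and we may assume $c=1+c_2t^2+\cdots$ with $c_2\ne0$. By the coefficient of $t^3$ in (2), a tangent field of order 3 would be a multiple of $xE+O(4)$. The coefficient of $t^5$ for this field is $-2c_2\ne0$. Thus (b) holds.

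*Characteristic exponents $m=\beta_1<\dots<\beta_g$, with $g\ge2$.* Put $e'=\gcd(n,\beta_1,\dots,\beta_{g-1})$ and $\delta=\beta_g-m$. Then $\delta$ is the least exponent in $c$ not divisible by $e'$, and all $c_j$ with $j>\delta$ are free.

All weights are multiples of $e$. By (2), a field of weight $k$ does not move $c_j$ if $e'\nmid j$ and $j<\delta+k$. In particular $c_\delta$ is invariant, so $\zeta^\delta=1$.

* If $g\ge3$, then $e'<e$ and $c_{\delta+e'}$ is invariant. Generically $\zeta^{e'}=1$.
* Let $g=2$ and $m/n\ne3/2$. If $\mathfrak g_e=0$, then $c_{\delta+e}$ is invariant. Otherwise a generator of $\mathfrak g_e$ gives $\dot c_e=\kappa_0\ne0$ and $\dot c_{\delta+e}=\kappa_1c_\delta$, with constants $\kappa_0,\kappa_1$. Then $c_{\delta+e}-(\kappa_1/\kappa_0)c_ec_\delta$ is invariant. In both cases, generically $\zeta^e=1$.
* Let $g=2$, $(n,m)=(2e,3e)$ and $e\ge3$. One of $c_{\delta+1},c_{\delta+2}$ is invariant, so generically $\zeta^2=1$.
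* If $(n,m)=(4,6)$, the semigroup is $\langle4,6,12+\delta\rangle$. It is unlisted only for $\delta=1$, and then $\zeta=1$.

In each of these four cases $\zeta^n=1$, which is (a). ∎

## 4. The obstruction

The next proposition contains Theorem A(2).

**Proposition 5.** *A branch satisfying (a) or (b) is not complete.*

*Proof.* Put $N=2$ in case (a) and $N=4$ in case (b). Let $w=Nn$, the weight of type $(N,0)$.

**Step 1. Initial forms.** We find a nonzero linear form $\ell$ on the fields of type $(N,0)$, extended by zero on the other types, with three properties.

* (P1) $\mathfrak h_k=0$ for $0<k<w/2$, and $\mathfrak h_{w/2}\subset\mathbb Cx^{N/2}E$.
* (P2) $\ell(\mathfrak h_w)=0$.
* (P3) If $0<k<w$ and $\mathfrak h_k\ne0$, then $\mathfrak h_k$ is a line $\mathbb CY$, and $\ell([Z,Y])\ne0$ for some monomial field $Z$ of weight $w-k$.

By the lowest term of (2), elements of $\mathfrak h_k$ are tangent to $q=y^{n_1}-x^{m_1}=0$. By Saito's criterion they are combinations of $E$ and
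$$X_q=n_1y^{n_1-1}\partial_x+m_1x^{m_1-1}\partial_y.$$
The field $X_q$ has weight $(n_1-1)m-n$.

Suppose first that this weight exceeds $w$, as it does in case (b). For $0<k\le w$, each nonzero $\mathfrak h_k$ is then spanned by one of $xE,\dots,x^NE,yE$. Choose $\ell$ with $\ell(x^NE)=0$. Properties (P1) and (P2) follow. For $Z$ of weight $k'$ and a function $h$,
$$[Z,hE]=Z(h)E-(k'/e)hZ.$$
So (P3) holds with $Z=x^{N-i}y\partial_y$ for $Y=x^iE$, and with $Z=x^N\partial_y$ for $Y=yE$.

Otherwise $N=2$ and $(n_1-1)m_1\le3n_1$, so $(n_1,m_1)$ is $(2,3)$, $(2,5)$ or $(3,4)$. Since $\rho$ is trivial, $\Gamma$ is not quasi-homogeneous, and hence $e>1$.

In these three cases every positive multiple $k$ of $e$ is the weight of a monomial field. By (2), its flow translates $c_k$ and fixes the earlier coefficients. To compute the spaces $\mathfrak h_k$ we may therefore assume $c=1+c_\delta t^\delta+\cdots$, with $c_\delta\neq0$ and $e\nmid\delta$.

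Fields of weight greater than $k$ then contribute nothing to the coefficient of $t^{k+\delta}$ in (2). Hence $\mathfrak h_k$ is also annihilated by the linear form
$$x^iy^j(\alpha x\partial_x+\beta y\partial_y)\longmapsto(j+1)\big(\beta-\tfrac mn\alpha\big)-\tfrac\delta n\alpha.$$
Its value is $-\delta/e$ on $hE$, for any monomial $h$, and $-n_1m_1-\delta/e$ on $X_q$. For $(2,5)$ and $(3,4)$, the candidates of weight at most $w$ are among $xE,yE,x^2E,X_q$, which have distinct weights. So $\mathfrak h_k=0$ for $0<k\le w$, and any $\ell$ works.

For $(2,3)$ we get $\mathfrak h_e=\mathfrak h_{2e}=0$ in the same way. The candidates of weight $3e$ are spanned by $yE,q\partial_y$, and those of weight $4e$ by $x^2E,q\partial_x$. The form takes the value $2$ on $q\partial_y$ and $-3$ on $q\partial_x$. With $\vartheta=\delta/(2e)$, we obtain
$$\mathfrak h_{3e}\subset\mathbb C\,(yE+\vartheta q\partial_y),\qquad\mathfrak h_{4e}\subset\mathbb C\,(x^2E-\tfrac23\vartheta q\partial_x).$$
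The $(2,0)$-component of the second field has $(\alpha,\beta)=(2+\frac23\vartheta,\,3)$. Choose $\ell$ vanishing on it. The $(2,0)$-component of $[x^2\partial_y,\,yE+\vartheta q\partial_y]$ has $(\alpha,\beta)=(2,\,2+2\vartheta)$. The determinant of these two vectors is $\frac23(2\vartheta^2+8\vartheta-3)$, which has no rational root. This proves (P3).

**Step 2. Adapted coordinates.** The diagonal parts $\sigma_{\zeta^n,\zeta^m}$ of the elements of $H$ form a finite cyclic group $F$. Take $\psi\in H$ whose diagonal part $\tau$ generates $F$. By Lemma 1, after a conjugation in $G_1$ we have $\psi=\tau e^V$, with $V$ commuting with $\tau$. Then $e^{|F|V}\in H$, so $V\in\mathfrak h$ and $\tau\in H$. Thus
$$H=F\cdot\exp\mathfrak h^+,\qquad\mathfrak h^+=\mathfrak h\cap\mathfrak g_{\ge1}.$$
The group $F$ acts trivially on type $(N,0)$, so $\ell$ is $F$-invariant.

We now arrange $\ell(\mathfrak h^+)=0$, using conjugations that commute with $F$. We use descending induction, starting from (P2). Suppose that $0<k<w$ and that $\ell$ vanishes on $\mathfrak h\cap\mathfrak g_{>k}$. If $\mathfrak h_k=\mathbb CY\neq 0$, average over $F$ to lift $Y$ to an $F$-eigenvector $X\in\mathfrak h$.

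If $\ell(X)\ne0$, then $X$ and $Y$ are $F$-invariant. So is the field $Z$ of (P3), because $\ell([Z,Y])\ne0$. Conjugation by $e^{sZ}$ adds $s\,\ell([Z,Y])$ to $\ell(X)$, and does not change $\ell$ on $\mathfrak g_{>k}$. A suitable $s$ completes the induction step.

**Step 3. A coset without exponentials.** Let $a$ be a primitive $N$-th root of unity. Choose $W_0$ of type $(N,0)$ with $\ell(W_0)\ne0$, and take any
$$\varphi\in\sigma_{a,2}\,e^{W_0}G_{w+1}.$$
This is a condition on a finite jet, so $\varphi$ can be chosen convergent in the original coordinates.

Every element of $\varphi H$ has the form $\sigma_{a',b'}e^{W_0}e^X$ with $X\in\mathfrak h^++\mathfrak g_{>w}$. Here $a'$ is a primitive $N$-th root of unity and $|b'|=2$. By (P1) and the second assertion of Lemma 1, this element is conjugate to $\sigma_{a',b'}e^W$, where $W$ is resonant and $W=W_0+\pi X+O(w+1)$. Thus $\ell(W)=\ell(W_0)\ne0$. The element has nontrivial unipotent part, so it is not conjugate to a diagonal map.

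Suppose it were an exponential $e^V$. One eigenvalue of the linear part of $V$ would be nonzero and purely imaginary, and the other would have real part $\log2$. Such a field has no resonances, so it is formally conjugate to a diagonal linear field. This is a contradiction. ∎

## 5. The semigroups $\langle4,6,12+d\rangle$

**Proposition 6.** *For odd $d\ge3$, branches with semigroup $\langle4,6,12+d\rangle$ are complete.*

*Proof.* Put $q=y^2-x^3$, $\nu=(9+d)/2$ and $f=q^2-x^\nu y$. The curve $f=0$ has a parametrisation $(t^4,\ t^6+\frac12t^{6+d}+\cdots)$, so it represents the unique class of this type. Its stabiliser contains $\sigma_{\eta^2,\eta^3}$ whenever $\eta^d=1$.

Let $E=2x\partial_x+3y\partial_y$ and $V=x\partial_x-\frac\nu dE$. Modulo $f$ we have $Ef\equiv-d\,q^2$ and $Vf\equiv-6x^3q$. It follows that $\mathfrak h$ contains
$$X_1=yE+\tfrac d4q\partial_y-\tfrac d{24}x^{\nu-3}V,\qquad X_2=x^2E-\tfrac d6q\partial_x+\tfrac{d\nu}{36}x^{\nu-4}yV.$$
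Let $A$ be the linear part of $\varphi$, and let $L$ be the tangent line $y=0$. In each case we verify (1) for all $k\ge1$.

**Case 1: $A$ does not preserve $L$.** Use the weights $(1,1)$. The quadratic parts of $X_1,X_2$ span
$$Q_L=\langle\,xy\partial_x+\theta y^2\partial_y,\ y^2\partial_x\,\rangle,\qquad\theta=(12+d)/8>1.$$
This space is invariant under the linear maps preserving $L$, so it defines a space $Q_{L'}$ for every line $L'$. The right side of (1) contains the homogeneous multiples of $Q_{L'}$ for each $L'$ in the $A$-orbit of $L$.

Take $x=0$ as a second line of the orbit. It contributes $x^2\partial_y$ and $xy\partial_y+\theta x^2\partial_x$. Since $\theta^2\ne1$, the multiples of these four fields span all cubic fields, and hence all fields of higher degree. It remains to treat quadratic fields.

If the orbit contains a third line, scale the coordinates so that it is $x=y$. It contributes
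$$(y-x)^2(\partial_x+\partial_y)\quad\text{and}\quad x(y-x)(\partial_x+\partial_y)+\theta(y-x)^2\partial_y.$$
Modulo the previous four fields, these equal $(2\theta+1)(x^2\partial_x+y^2\partial_y)$ and $(2\theta+1)(\theta-1)x^2\partial_x$. So all quadratic fields are obtained.

Otherwise $A$ exchanges two lines and has eigenvalues $\pm\mu$. Its eigenvalues on quadratic fields are also $\pm\mu$, so only $\mu=\pm1$ needs attention. In that case we may assume that $A$ exchanges $x$ and $y$. Put $u=x+y$ and $v=x-y$, and take the logarithm $S=\log(-1)\,v\partial_v$. The only weak quadratic monomial is $v^2\partial_u$. It occurs in $y^2\partial_x=\frac14(u-v)^2(\partial_u+\partial_v)$, so (1) holds.

In the remaining cases $A$ preserves $L$. Use the weights $(2,3)$. Then $\varphi\in\sigma_{a,b}G_1$, and we may replace $(a,b)$ by $(a\eta^2,b\eta^3)$ with $\eta^d=1$. The initial forms of $X_1,X_2$ are
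$$Y_1=yE+\tfrac d4q\partial_y,\qquad Y_2=x^2E-\tfrac d6q\partial_x.$$

**Case 2: $b^2\ne a^3$.** Up to scalars, the eigencomponents of $Y_1,Y_2$ are
$$x^3\partial_y,\qquad y^2\partial_x,\qquad y\big(2x\partial_x+(3+\tfrac d4)y\partial_y\big),\qquad x^2\big((2+\tfrac d6)x\partial_x+3y\partial_y\big).$$
Their multiples span all types of positive weight except
$$(1,0),\quad(2,0),\quad(2,-1),\quad(-1,1),\quad(0,1),\quad(1,1).$$
If $a^2\ne1$, the first two are not resonant. The last four are resonant when $b=a^2,\ a,\ 1,\ a^{-1}$ respectively. For $a^2\neq1$, at most one of these equalities holds, unless $a^3=1$ and $b=a^2$. A single such resonance can be made strong.

Since $d$ is odd, at most one choice of $\eta$ gives $a^2=1$. At most one gives $a^3=1$ and $b=a^2$, because these force $a=b^2/a^3$, and $b^2/a^3$ does not depend on $\eta$. As $d\ge3$, some choice avoids both, and (1) holds.

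**Case 3: $(a,b)=(s^2,s^3)$.** A field of weight $k$ is resonant exactly when $s^k=1$. If $s=1$, or if $s$ is not a root of unity, (1) is immediate.

Otherwise let $N$ be the order of $s$. We may assume $N\notin\{4,6,10\}$. Indeed, if such an $N$ is prime to $d$, some $s\eta$ has order $Nd\ge12$. If it is not, some $s\eta$ equals $-1$.

There is now a monomial of weight $N$ with coprime exponents. Take $x$ if $N=2$. Otherwise take $x^iy$, $x^iy^2$ or $x^iy^4$, according as $N$ is odd, $N\equiv0$ or $N\equiv2\pmod4$. Make its type strong. For every resonant weight $k$, the space $\mathfrak z_k$ then contains $hE$ and $hy\partial_y$ for some monomial $h$ of weight $k$.

Let $p(k)$ be the number of monomials of weight $k$, so that $p(k+6)=p(k)+1$ for $k\ge-4$. The multiples of $Y_1,Y_2$ span a subspace $M_k\subset\mathfrak h_k$, whose codimension in $\mathfrak g_k$ is
$$p(k+2)+p(k+3)-p(k-3)-p(k-4)=2.$$
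Every $Y\in M_k$ is tangent to $q=0$ and satisfies $Y\big(\log(q^2/(x^\nu y))\big)=0$ on $q=0$, as one checks for $Y_1$ and $Y_2$. The field $hy\partial_y$ fails the first condition. The field $hE$ satisfies the first and fails the second. So these two fields span a complement of $M_k$, and (1) holds. ∎

## 6. The branch $(t^3,t^8+t^{10})$

**Proposition 7.** *The branch $\Gamma_0=(t^3,t^8+t^{10})$ is complete.*

*Proof.* Put $E=3x\partial_x+8y\partial_y$. In this proof $O(k)$ always refers to the weights $(3,8)$.

Apply (2) with $c=1+t^2$. Every integer $k\ge3$ is the weight of a monomial field, so error terms can be cancelled successively. This gives tangent fields
$$X_1=xE-\tfrac34y\partial_x+O(7),\qquad X_2=yE+2x^6\partial_y+O(12).$$
Their determinant has multiplicity 3, so they form a basis of $\mathfrak h$. Also $\sigma_{-1,1}\in H$.

### 6.1. Reductions

Use the weights $(1,1)$, and put
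$$\mathfrak k=\mathcal O\,y\partial_x+\mathcal O\,y^2\partial_y,\qquad\mathfrak b=\{\alpha(x)\partial_x+(\beta(x)y+\gamma(x))\partial_y\}\cap\mathfrak g_{\ge1}.$$
The space $\mathfrak b$ is a Lie algebra. For $k\ge1$ we have $\mathfrak g_k=\mathfrak k_k\oplus\mathfrak b_k$ and $\mathfrak k_k\subset\mathfrak h_k$. The module $\mathfrak k$ is invariant under linear maps preserving $y=0$.

Suppose the linear part $A$ of $\varphi$ moves this line. We may take the image to be $x=0$. Then $\mathfrak k+\operatorname{Ad}A(\mathfrak k)$ contains all multiples of $y\partial_x,y^2\partial_y,x\partial_y,x^2\partial_x$. It therefore contains $\mathfrak g_{\ge1}$, and Lemma 2 applies.

Otherwise multiply by some $e^{sX_1}$ to make the linear part diagonal, equal to $\sigma=\sigma_{a,b}$. We are free to change the sign of $a$. So we may assume one of the following:

* $a=1$;
* $a$ is not a root of unity;
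* $a$ has even order $N\ge4$, and $b\ne a$ if $N=4$.

Multiplying by elements of $H$, degree by degree, we get $\varphi\in\sigma\exp\mathfrak b$. Normalising inside this group gives a pair $(\sigma e^W,g\Gamma_0)$, with $W\in\mathfrak b$ resonant and $g\in\exp\mathfrak b$.

If $a=1$, take $\log a=0$, and also $\log b=0$ if $b=1$. Then $W$ is strong. If $a$ is not a root of unity, $W$ involves at most one type $(i,-1)$, which we make strong. From now on we are in the third case.

Suppose $W$ contains a nonzero term $W_0=cx^i\partial_y$ with $i\le N$. This is then its initial form. For $j\ge1$,
$$[x^i\partial_y,\,x^{jN}y\partial_y]=x^{jN+i}\partial_y,\qquad[x^i\partial_y,\,x^{jN-i}y^2\partial_y]=2x^{jN}y\partial_y,$$
$$[x^i\partial_y,\,x^{jN-i+1}y\partial_x]=x^{jN+1}\partial_x-ix^{jN}y\partial_y.$$
So every homogeneous resonant field of higher degree than $W_0$ has the form $K+[W_0,Z]$, with $K\in\mathfrak k$ and $Z$ resonant of positive weight. We remove the bracket by conjugation and $K$ by an element of $H$, then renormalise by Lemma 1. In the limit we reach $\sigma e^{W_0}$, which is an exponential.

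We may therefore assume:
$$W\text{ involves only types }(jN,0)\text{ with }j\ge1,\text{ and }(i,-1)\text{ with }i>N,\ a^i=b.\tag{3}$$

The groups $G_1$ for the weights $(1,2)$ and $(3,8)$ coincide. Call this group $P$. The only monomial field in $\mathfrak b$ that does not have positive weight for these weights is $x^2\partial_y$. So the current branch is $e^{ux^2\partial_y}\Gamma'$, with $u\in\mathbb C$ and $\Gamma'\in P\Gamma_0$.

Elements of $P$ have the form $\exp(\epsilon x^3\partial_y+O(3))$. Hence the fields tangent to $\Gamma'$ have a basis
$$\begin{aligned}X_1&=xE-\epsilon x^4\partial_y-\tfrac34y\partial_x+O(6),\\X_2&=yE+\epsilon x^3(E-y\partial_y)+(2-\epsilon^2)x^6\partial_y+O(11).\end{aligned}\tag{4}$$

### 6.2. The cases $u\ne0$ or $b=a^2$

Use the weights $(1,2)$. By (3), $W$ has order at least 4. In the coordinates $x$ and $z=y/x^2$, a field of weight $k$ is $x^k(\alpha(z)x\partial_x+\beta(z)\partial_z)$, with polynomials $\alpha,\beta$. For $0\le j\le k/2$, type $(k-2j,j)$ is spanned by $(\alpha,\beta)=(z^j,0)$ and $(0,z^{j+1})$.

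For $k\ge4$ define a surjection
$$\Lambda:\mathfrak g_k\to\mathbb C[z]/(z^3),\qquad\Lambda(\alpha,\beta)=\beta-\tfrac23z(1+z)\alpha.$$
It annihilates the multiples of the initial forms $xE-\frac34y\partial_x$ and $yE$ of (4). These multiples span a space of dimension $k$, while $\dim\mathfrak g_k=k+3$. So $\ker\Lambda\subset\mathfrak h_k$ for every branch in $P\Gamma_0$.

**Suppose $u\ne0$ and $b\ne a^2$.** For the current branch, $\Lambda$ is replaced by its translate centred at some $z_0\ne0$.

Any two of the types $(k-2j,j)$, $0\le j\le k/2$, together map onto $\mathbb C[z]/(z-z_0)^3$. Indeed, the two fields $(z^j,0)$ give the maximal ideal, and $(0,z^{j+1})$ gives a unit. So (1) holds whenever two of these types are not weak.

As $b\ne a^2$, two consecutive values of $j$ cannot both be resonant. For $k\ge4$ there are thus two nonresonant values, unless $k\le5$ and both $j=0$ and $j=2$ are resonant. That forces $k=N=4$ and $b=1$, and then $\log b=0$ makes $j=2$ strong. Lemma 2 applies with $k_0=4$.

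**Suppose $b=a^2$.** Then $x^2\partial_y$ commutes with $\sigma$, so we may take $u=0$. The resonant fields are those of weight divisible by $N$.

Call $W_0\in\mathfrak g_N$ *admissible* if $\sigma e^{W_0}$ is an exponential. Fields of type $(N-2,1)$ are admissible. So are their conjugates under the flow of $x^2\partial_y$, which are the fields
$$(\alpha,\beta)=\big(\alpha_0(z+s),\ \beta_0(z+s)^2\big).$$
For fixed $s\ne0$, their images $v_0+v_1z+v_2z^2$ under $\Lambda$ fill the plane
$$(v_2-v_1)s^2+(2v_0-v_1)s+v_0=0.$$
This equation has a nonzero root $s$ unless exactly one of its three coefficients is nonzero. So the images of admissible fields cover the complement of three punctured lines. In particular, they meet every affine line.

Let $X=x^2X_1$ if $\epsilon\ne0$, and $X=X_2$ if $\epsilon=0$. This field has order at least 2. Its weight-4 component $T$ contains $x^6\partial_y$, so $\Lambda(T)$ is a unit.

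The map $\sigma$ is scalar on each $\mathfrak g_k$, and $2(N-2)\ge N$. By Lemma 1, multiplying by $\exp(\lambda x^{N-4}X)$ and renormalising adds $\lambda x^{N-4}T$ to the weight-$N$ component of $W$. We can also add any element of $\ker\Lambda$. Hence we can make this component an admissible field $W_0$.

Now let $w\ge2N$ be a resonant weight. As $h$ ranges over the polynomials of weight $w-4\ge4$, the elements $\Lambda(hT)$ fill $\mathbb C[z]/(z^3)$. The field $hX$ has order at least $w-2>w/2$, and $\pi(hX)$ begins with $hT$. By Lemma 1, these fields together with $\ker\Lambda$ remove the whole weight-$w$ component of $W$, leaving lower weights unchanged. The branch stays in $P\Gamma_0$, so we can iterate. The limit is the exponential $\sigma e^{W_0}$.

### 6.3. The case $u=0$ and $b\ne a^2$

Use the weights $(3,8)$. By (3), $W=O(12)$. We remove the weak part of $W$ by repeated use of Lemma 3. Moves by $G_3$ do not change $\epsilon$.

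Let $M$ be the span of the fields $Y$ that are the initial form of a $\sigma$-eigencomponent of some $X\in\mathfrak h$ with $\operatorname{ord}X\ge\operatorname{ord}Y-2$. It is a graded, $\sigma$-invariant $\mathbb C[x,y]$-module.

If $R\in M$ is resonant of weight $w\ge12$, then $\pi X=R+O(w+1)$ for some $X\in\mathfrak h$ of order at least $w-2>w/2$. So, to apply Lemma 3, we only need to handle weak fields modulo $M$.

The module $M$ contains $xE$ and $yE$. It also contains $3y^2\partial_x+8x^7\partial_y$, the initial form of the Hamiltonian field of an equation of the branch.

**Suppose $\epsilon\ne0$ and $b\ne a^3$.** By (4), $M$ contains $x^4\partial_y$ and $x^3(E-y\partial_y)$. Hence it contains $x^3y\partial_y$, $x^4\partial_x$, $y^2\partial_x$ and $y^3\partial_y$. The only remaining type of weight at least 12 is $(2,1)$. If it is resonant, make it strong. This case is finished.

**Suppose $\epsilon=0$ or $b=a^3$.** Since $b\ne a^2$, formula (4) gives $y\partial_x\in M$. Hence $y^2\partial_y$ and $x^7\partial_y$ lie in $M$. In weights at least 12, the quotient by $M$ is spanned by $x^jy\partial_y$ with $j=4,5,6$. So it remains only to handle $x^Ny\partial_y$, for $N\in\{4,6\}$.

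* If $b=a^3$, conjugate by the flow of $x^3\partial_y$, which commutes with $\sigma$, to get $\epsilon=1$. Make type $(N-3,1)$ strong. Then $\pi'(x^{N-3}X_2)$ begins with $x^N(E-y\partial_y)$, as required.
* If $b\ne a^3$ and $N=6$, use $yX_2=y^2E+2x^6y\partial_y+O(19)$. As $b\ne-1$, the first term is resonant only for $b=1$, and then $\log b=0$ makes it strong.

**The last case is $N=4$, $\epsilon=0$ and $b\notin\{a,-a,-1\}$.** Here a second-order argument is needed. Take $\log b=0$ if $b=1$. The only weak types of positive weight at most 12 are $(4,0)$ and, if $b=1$, $(4,-1)$.

Let $\ell_j$ be the linear form equal to $\beta-\frac83\alpha$ on $x^j(\alpha x\partial_x+\beta y\partial_y)$, and zero on the other types. Then
$$\ell_j(x^jE)=0,\qquad\ell_{i-1}\big([y\partial_x,x^i\partial_y]\big)=i+\tfrac83.\tag{5}$$

Let $X\in\mathfrak h$, with eigencomponents $X^\chi$ under $\sigma$. Solving weight by weight gives a unique nonresonant $Z(s)$ and a unique resonant $V(s)$, both in $\mathfrak g_{\ge3}$, such that
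$$e^{Z(s)}\,\sigma e^{sX}\,e^{-Z(s)}=\sigma e^{V(s)}.$$
Their coefficients are polynomials in $s$. To first order, $Z(s)=s\sum_{\chi\ne1}\frac\chi{\chi-1}X^\chi$. The Campbell–Hausdorff formula then gives
$$V(s)\equiv s\,\pi X+\frac{s^2}4\sum_{\chi\ne1}\frac{\chi+1}{\chi-1}\,[X^\chi,X^{1/\chi}]\pmod{s^3}.\tag{6}$$

Since $W=O(12)$, the normal form of $\sigma e^We^{sX}$ has exponent $W+V(s)+O(13)$. This contains no $x^4\partial_y$, because $X$ contains none and brackets have order at least 6.

It suffices to find $X$ for which the polynomial $\ell_4(V(s))$ is nonconstant. We can then solve $\ell_4(W+V(s))=0$. The weak part of the new exponent is a multiple of $x^4E\in M$ plus $O(13)$, and Lemma 3 removes it.

Suppose there is no such $X$. The linear term of (6) gives $\ell_4(\mathfrak h)=0$. Multiplying by powers of $x$ gives $\ell_j(\mathfrak h)=0$ for $1\le j\le4$. So the $(j,0)$-components of tangent fields are multiples of $x^jE$ for $j\le4$. Brackets of two such components are again multiples of $E$.

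Let $\kappa$ be the coefficient of $x^5\partial_y$ in $X_1$, and recall that $X_1$ contains no $x^i\partial_y$ with $i\le4$. For $X=X_1$, the only contribution to the $s^2$-coefficient of $\ell_4(V(s))$ comes from the pair $-\frac34y\partial_x$, $\kappa x^5\partial_y$. For this pair $\chi=b/a\ne\pm1$. By (5) and (6), $\kappa=0$.

Thus no element of $\mathfrak h$ contains $x^i\partial_y$ with $i\le5$. It follows that $\ell_5(y\mathfrak h)=0$. Also $\ell_5(x\mathfrak h)=\ell_4(\mathfrak h)=0$. Hence $\ell_5(\mathfrak m\mathfrak h)=0$.

Every element of $\mathfrak h\setminus\mathfrak m\mathfrak h$ has order at most 8, because no multiple of $X_1$ has order 8. The bracket $[X_1,X_2]$ has order at least 11, so it lies in $\mathfrak m\mathfrak h$. But only one pair of terms contributes to its image under $\ell_5$, and
$$\ell_5([X_1,X_2])=\ell_5\big([-\tfrac34y\partial_x,\ 2x^6\partial_y]\big)=-13.$$
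This contradiction finishes the proof. ∎

## 7. Proofs of Theorem B and Corollary C

By the classification in low multiplicity, a branch with a listed semigroup is quasi-homogeneous, or equivalent to $(t^3,t^8+t^{10})$, or covered by Proposition 6. It is therefore complete, by Theorem A(1) and Propositions 6 and 7. In every other type, the generic branch is not complete, by Propositions 4 and 5. This proves Theorem B.

All branches of multiplicity at most 2 are quasi-homogeneous. The other semigroups with Milnor number at most 12 are $\langle3,4\rangle$, $\langle3,5\rangle$, $\langle3,7\rangle$ and $\langle4,5\rangle$. Among their classes, only $(t^3,t^7+t^8)$ and $(t^4,t^5+t^7)$ are not quasi-homogeneous, and both have Milnor number 12. For these two branches the invariants $c_1$ and $I_2$ of Proposition 4, respectively, are nonzero. So both have $\rho=\{1\}$, and neither is complete. Finally, Proposition 6 gives infinitely many complete classes that are not quasi-homogeneous. This proves Corollary C. ∎
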